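\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ou}{o_{\mathrm u}}
\newcommand{\Ou}{O_{\mathrm u}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\stab}{\stackrel{st}{\longrightarrow}}

\title{Sharp limit theorems for V-statistics of\\ It\^o semimartingales with jumps}
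\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study V-statistics of the high frequency increments of an It\^o semimartingale, where the kernel behaves like $|x|^p$ in its rescaled arguments and like $|x|^q$ in the others. With an explicit corrected centering, we prove a functional stable central limit theorem for all $0\le p<2$ and $q>2$, which is the whole range of the law of large numbers. We deduce the exact rate in that law. The kernel need not be even, one derivative per argument suffices whatever its order, and the volatility may jump. Our condition on the jumps is weaker than finite variation, and for L\'evy processes it is necessary.
\end{abstract}

\section{Introduction}

Since von Mises \cite{vM} and Hoeffding \cite{Hoe}, the asymptotic theory of U- and V-statistics has rested on the principle that a multiple sum behaves to first order like the sum of its one-dimensional projections. For dependent data this is conveniently justified by empirical processes, as in Beutner and Z\"ahle \cite{BZ}. Podolskij, Schmidt and Ziegel \cite{PSZ} used that approach for continuous It\^o semimartingales observed at high frequency.

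Let $X$ be an It\^o semimartingale with volatility $\sigma$ and with jumps, and let $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$. For $0\le l\le d$, Podolskij, Schmidt and Vetter \cite{PSV} introduced the statistics
\begin{equation}\label{Yn}
Y_t^n=\frac1{n^l}\sum_{i_1,\dots,i_d=1}^{\lfloor nt\rfloor}H\big(\sqrt n\Delta_{i_1}^nX,\dots,\sqrt n\Delta_{i_l}^nX,\Delta_{i_{l+1}}^nX,\dots,\Delta_{i_d}^nX\big)
\end{equation}
with kernels
\begin{equation}\label{prod}
H(\mathbf x)=\prod_{k\le l}|x_k|^{p_k}\prod_{k>l}|x_k|^{q_k}\,L(\mathbf x).
\end{equation}
They show that $Y^n_t$ converges in probability to a functional $Y_t$ of the volatility and the jumps when $p_k<2$ and $q_k>2$. Their main result \cite[Theorem 4.4]{PSV} is a stable central limit theorem for $\sqrt n(Y_t^n-Y_t)$ at a fixed time. It requires $0<p_k<1$, $q_k>3$, a function $L\in C^{d+1}$ that is even in the first $l$ arguments, a continuous volatility, and jumps whose $r$-th powers are summable for some $r<1$.

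More is known for $d=1$, mainly from Jacod \cite{J1,J2} and Jacod and Protter \cite{JP}. For L\'evy processes and $p<1$, jumps of finite variation are sufficient \cite{J1}. For $1\le p<2$ there are limit theorems centered at sums of conditional expectations \cite{J2}. Functions that are not even were treated by Kinnebrock and Podolskij \cite{KP}, and the boundary case $q=3$ by Koike and Liu \cite{KL}. For $2<q<3$ the natural centering admits no central limit theorem, and it is suggested in \cite{J2} that another centering might.

In this paper we obtain the following results for every order $d$.
\begin{enumerate}
\item There is an explicit centering $\bar Y^n$ for which a functional stable central limit theorem holds at rate $\sqrt n$, for all $0\le p_k<2$ and $q_k>2$ (Theorem \ref{main}). The kernel need not be even or of the form \eqref{prod}, and one derivative in each argument is enough. The volatility may jump, also together with $X$.
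\item With $\rho=\max(1,p_k,4-q_k)$, the exact rate in the law of large numbers is $n^{1-\rho/2}$, and we identify the limit (Theorem \ref{rate}). With the centering $Y$, the central limit theorem therefore extends to $p_k=1$ and $q_k=3$, where a bias appears, and in general no further.
\item Our condition on the jumps allows all jumps of finite variation and some of infinite variation. For a L\'evy process with L\'evy measure $\Lambda$ and an even kernel it reads $\eta\Lambda(|x|>\eta)\to0$ as $\eta\to0$. This condition is necessary, even for $d=1$ (Proposition \ref{sharp}).
\item In the jump dominated case we prove the functional limit theorem left open in \cite[Remark 4]{PSV} (Theorem \ref{jump}).
\end{enumerate}
We do not treat discontinuous kernels. Nor do we seek a further correction of the centering that would restore the rate $\sqrt n$ for more active jumps.

As in \cite{BZ,PSZ}, we exchange one empirical measure at a time. This reduces the problem to $d=1$, provided the estimates are uniform in the test function. For the rescaled increments we obtain uniformity in the dual of a weighted Sobolev space, a classical device for independent data (see Marcus \cite{Ma}), and we control the bias by a Lindeberg-type argument with the heat equation. The separation of the large jumps and the accompanying enlargement of the filtration come from \cite{J2,JP}.

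Section \ref{prel} fixes the assumptions and notation. Section \ref{sjump} concerns the jump dominated case. Section \ref{smix} contains the main theorem, the rates and the converse. The uniform estimates for $d=1$ are proved in the appendix.

\section{Preliminaries}\label{prel}

On a filtered space $(\Omega,\F,(\F_t),\PP)$ satisfying the usual conditions, let $W$ be a Brownian motion and $\mathfrak p$ a Poisson measure with compensator $\mathfrak q=dt\otimes\lambda(dz)$. We consider
\[
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+(\delta\ind_{\{|\delta|\le1\}})*(\mathfrak p-\mathfrak q)_t+(\delta\ind_{\{|\delta|>1\}})*\mathfrak p_t,
\]
with $b$ progressive, $\sigma$ adapted and c\`adl\`ag, and $\delta$ predictable. For $0<\eta\le1$ put
\[
b_t^\eta=b_t-\int\delta(t,z)\ind_{\{\eta<|\delta(t,z)|\le1\}}\lambda(dz),
\]
and $b^\eta_t=0$ for $t<0$. In the following assumptions $A\ge1$ is a constant.
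\begin{itemize}
\item[(H)] $|b|,|\sigma|\le A$ and $|\delta(t,z)|\le\Gamma(z)\le A$, where $\Gamma$ is deterministic and $\int\Gamma^2d\lambda<\infty$.
\item[(V)] $|\sigma|\ge1/A$ and $\sigma_t=\sigma_0+\int_0^t\tilde b_s\,ds+\int_0^t\tilde\sigma_s\,dW_s+M_t$. Here $\tilde b,\tilde\sigma$ are progressive and bounded by $A$, and $M$ is a possibly discontinuous martingale with $\la M,W\ra=0$ and $d\la M\ra_t\le A\,dt$.
\item[(J$_\rho$)] $\eta^\rho\lambda(\Gamma>\eta)\to0$ as $\eta\to0$.
\item[(D)] The $b^\eta$ are uniformly bounded and converge $\PP\otimes dt$-a.e.\ to a process $b'$ as $\eta\to0$.
\item[(D$'$)] $\int_0^T\E|b_t^\eta-b^\eta_{t-\eta^2}|^2dt\to0$ as $\eta\to0$, for every $T$.
\end{itemize}
Assumption (H) is in force throughout. If $\int\Gamma d\lambda<\infty$, then (J$_1$) and (D) hold. Condition (D) also holds for symmetric jumps, and it implies (D$'$) by continuity of translations in $L^2$. For L\'evy processes (D$'$) is automatic.

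The assumptions are needed only locally. That is, it suffices that $X$ and its coefficients agree on $[0,\tau_k)$ with those of processes satisfying them, for stopping times $\tau_k\uparrow\infty$; see \cite[Section 4.4.1]{JP}. In this sense (V) holds for any It\^o semimartingale $\sigma$ with locally bounded spot characteristics such that $\sigma$ and $\sigma_-$ do not vanish. The model of \cite[Theorem 4.4]{PSV} satisfies all five assumptions with $\rho=1$.

Note that (H) implies (J$_2$). For $1\le\rho\le2$, condition (J$_\rho$) gives, as $\eta\to0$,
\begin{equation}\label{tail}
\int_{\{\Gamma\le\eta\}}\Gamma^2d\lambda=o(\eta^{2-\rho}),\qquad\int_{\{\Gamma>\eta\}}\Gamma^\theta d\lambda=o(\eta^{\theta-\rho})\quad(0\le\theta<\rho).
\end{equation}
This follows by integration by parts, except for the first estimate with $\rho=2$, which is dominated convergence. Under (J$_1$) we also have $\int_{\{\Gamma>\eta\}}\Gamma d\lambda=O(\log(1/\eta))$, and $\int\Gamma^\theta d\lambda<\infty$ for $\theta>1$.

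We write $\ep=n^{-1/2}$, $t_n=\lfloor nt\rfloor/n$, $I_i=(\frac{i-1}n,\frac in]$ and $\la x\ra=(1+x^2)^{1/2}$. The letter $K$ denotes a changing constant, $T$ an integer time horizon, and $U$ a standard normal variable. A sequence of processes is $\ou(a_n)$ or $\Ou(a_n)$ if the supremum of its modulus over $[0,T]$ is $o_\PP(a_n)$ or $O_\PP(a_n)$ for each $T$. The arrow $\stab$ denotes $\F$-stable convergence in law. For processes it refers to the Skorokhod topology.

Let $(S_r)_{r\ge1}$ list the jump times of the Poisson processes $\ind_{\{1/m<\Gamma\le1/(m-1)\}}*\mathfrak p$, $m\ge1$, and let $\Gamma_r$ be the value of $\Gamma$ at the mark of $S_r$. These times include all jump times of $X$, and $|\Delta X_{S_r}|\le\Gamma_r$. If $S_r\in I_i$, put $R(n,r)=\sqrt n(\Delta_i^nX-\Delta X_{S_r})$. On a product extension of the space take Brownian motions $W^j$, $j\ge2$, standard normal variables $\psi_{r\pm}$, and variables $\kappa_r$ uniform on $[0,1]$. All of these are independent of each other and of $\F$. Set $W^1=W$ and
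\[
R_r=\sqrt{\kappa_r}\,\sigma_{S_r-}\psi_{r-}+\sqrt{1-\kappa_r}\,\sigma_{S_r}\psi_{r+}.
\]

Finally, for $0<\gamma<1/2$ and $N\ge0$, let $\Sob_{\gamma,N}$ be the Hilbert space of continuous functions $f$ for which $\la\cdot\ra^{-N}f$ lies in the Sobolev space $W^{1/2+\gamma,2}(\R)$. Its norm $\|f\|_{\gamma,N}$ is the Sobolev norm of $\la\cdot\ra^{-N}f$, and $\|\cdot\|_*$ is the dual norm. The Sobolev and Rellich embeddings give the following facts.
\begin{itemize}
\item[(S1)] $|f(x)|\le K\|f\|_{\gamma,N}\la x\ra^N$ and $|f(x+a)-f(x)|\le K\|f\|_{\gamma,N}\la x\ra^N\la a\ra^N|a|^\gamma$.
\item[(S2)] $C_c^\infty$ is dense, and $\Sob_{\gamma,N}\subset\Sob_{\gamma',N'}$ compactly if $\gamma'<\gamma$ and $N'>N$.
\item[(S3)] $\|f\|_{\gamma,N}\le K\big\|\la\cdot\ra^{-N}(|f|+|f'|)\big\|_{L^u}$ if $f$ is locally absolutely continuous, $1<u\le2$ and $\gamma<1-1/u$.
\end{itemize}

\section{The jump dominated case}\label{sjump}

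We begin with statistics in which no argument is rescaled. Let $1\le m\le d$ and $H(\mathbf x)=\prod_{k\le m}|x_k|^{q_k}L(\mathbf x)$. Using the vector notation $\Delta X_{\mathbf s}=(\Delta X_{s_1},\dots,\Delta X_{s_m})$, put
\[
V_t^n=\frac1{n^{d-m}}\sum_{i_1,\dots,i_d=1}^{\lfloor nt\rfloor}H(\Delta_{i_1}^nX,\dots,\Delta_{i_d}^nX),\qquad V_t=t^{d-m}\sum_{\mathbf s\in(0,t]^m}H(\Delta X_{\mathbf s},\mathbf 0).
\]

\begin{theorem}\label{jump}
Assume only \textup{(H)}. Let $L\in C^1(\R^d)$, $q_k>2$ and $q=\min(3,q_1,\dots,q_m)$. Define
\[
B_t=\E|U|^q\int_0^t|\sigma_s|^qds\sum_{k:\,q_k=q}\ \sum_{s_j\le t,\ j\ne k}\ \prod_{j\ne k}|\Delta X_{s_j}|^{q_j}\,L(\Delta X_{s_1},\dots,0,\dots,\Delta X_{s_m},\mathbf 0),
\]
where the first zero is in position $k$. If $q=3$, then, as processes,
\[
\sqrt n(V_t^n-V_{t_n})\stab t^{d-m}\Big(B_t+\sum_{k\le m}\ \sum_{\mathbf r:\,S_{r_1},\dots,S_{r_m}\le t}\partial_kH(\Delta X_{S_{\mathbf r}},\mathbf 0)R_{r_k}\Big).
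\]
If $q<3$, then $n^{q/2-1}(V_t^n-V_{t_n})=t^{d-m}B_{t_n}+\ou(1)$.
\end{theorem}

\begin{remark}
Theorem 3.5 of \cite{PSV} gives the limit at fixed $t$ when all $q_k>3$, so that $B=0$. It assumes that $L\in C^{d+1}$ and that $\partial_kL(\cdot,\mathbf 0)=0$ for $k>m$.
\end{remark}

\begin{proof}
We show that the last $d-m$ arguments may be set to zero. For $(\mathbf y,\mathbf z)$ in a compact subset of $\R^m\times\R^{d-m}$,
\[
|L(\mathbf y,\mathbf z)-L(\mathbf y,\mathbf 0)-\nabla_{\mathbf z}L(\mathbf y,\mathbf 0)\cdot\mathbf z|\le\sum_j|z_j|\,\omega(|z_j|)
\]
with a bounded increasing $\omega$ such that $\omega(0+)=0$. The sum of $\prod_{k\le m}|\Delta_{i_k}^nX|^{q_k}$ over the first $m$ indices is $\Ou(1)$. As $n^{-1}\sum_{i\le nt}\Delta_i^nX=\Ou(1/n)$, the linear term contributes $\Ou(1/n)$ to $V^n$. The remainder contributes at most $\Ou(1)$ times
\[
\frac1n\sum_{i\le nT}|\Delta_i^nX|\,\omega(|\Delta_i^nX|)\le\ep\Big(\sum_{i\le nT}|\Delta_i^nX|^2\Big)^{1/2}\Big(\frac1n\sum_{i\le nT}\omega(|\Delta_i^nX|)^2\Big)^{1/2}=o_\PP(\ep).
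\]
Here we used that only $O_\PP(1)$ increments exceed any fixed level. Hence $V_t^n=t_n^{d-m}Y_t^n+\ou(\ep)$, where $Y^n$ is the statistic \eqref{Yn} of order $m$ with $l=0$ and kernel $H(\cdot,\mathbf 0)$. Both claims now follow from Theorem \ref{rate} below with $\rho=4-q$. The proof of that theorem does not use the present one.
\end{proof}

\section{The mixed case}\label{smix}

We regard $Y^n$ as a multilinear form in the measures
\[
\mu_t^n(f)=\frac1n\sum_{i\le nt}f(\sqrt n\Delta_i^nX),\qquad\nu_t^n(g)=\sum_{i\le nt}g(\Delta_i^nX).
\]
Let $\mu_t$ be the measure $\int_0^t\mathcal N(0,\sigma_s^2)\,ds$, and let $\nu_t$ be the counting measure of the nonzero jump sizes of $X$ up to time $t$. These are the limits of $\mu^n_t$ and $\nu^n_t$. At finite $n$, however, $\mu^n$ also sees the jumps and $\nu^n$ also sees the Brownian part. We therefore define
\begin{align*}
\bar\mu_t^n(f)&=\mu_t(f)+\frac1n\sum_{s\le t}f(\sqrt n\Delta X_s)\ind_{\{|\Delta X_s|>\ep\}},\\
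\bar\nu_t^n(g)&=\nu_t(g)+n\int_{\{|x|\le\sqrt n\}}g(\ep x)\,\mu_t(dx).
\end{align*}
Write $(\pi_k^n,\bar\pi_k^n,\pi_k)$ for $(\mu^n,\bar\mu^n,\mu)$ if $k\le l$, and for $(\nu^n,\bar\nu^n,\nu)$ if $k>l$. Then $Y_t^n=\int H\,d\bigotimes_k\pi^n_{k,t}$. We set
\[
\bar Y_t^n=\int H\,d\bigotimes_k\bar\pi^n_{k,t},\qquad Y_t=\int H\,d\bigotimes_k\pi_{k,t},\qquad h_{k,t}(x_k)=\int H(\mathbf x)\prod_{j\ne k}\pi_{j,t}(dx_j).
\]
Like $Y$, the centering $\bar Y^n$ depends only on the path of $\sigma$ and the jumps of $X$.

\subsection{Law of large numbers}

We first describe the kernels. For $1\le p<2<q\le3$, let $w_k(x)=\la x\ra^p$ if $k\le l$ and $w_k(x)=|x|^q$ if $k>l$. Put $w(\mathbf x)=\prod_jw_j(x_j)$ and $w^{(k)}(\mathbf x)=\prod_{j\ne k}w_j(x_j)$, and define
\[
[f]_p=|f(0)|+\sup_{x\in\R,\,|a|\le1}\frac{|f(x+a)-f(x)|}{\la x\ra^{p-1}},\qquad[g]'_q=\sup_{y\neq0}\frac{|g'(y)|}{|y|^{q-1}}.
\]
The second quantity is used for $g\in C^1$ with $g(0)=0$. A continuous $H$ is called \emph{admissible} if there are $p,q,\gamma,N$ such that the following hold whenever $x_{l+1},\dots,x_d$ range over a bounded set.
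\begin{itemize}
\item[(A1)] $|H|\le Kw$.
\item[(A2)] For $k\le l$, the section $f:x_k\mapsto H(\mathbf x)$ satisfies $\|f\|_{\gamma,N}+[f]_p\le Kw^{(k)}(\mathbf x)$.
\item[(A3)] For $k>l$, the derivative $\partial_kH$ exists and is continuous, and $|\partial_kH|\le K|x_k|^{q-1}w^{(k)}$.
\end{itemize}

\begin{example}\label{ex}
In the following cases the Sobolev bound comes from (S3), with $u$ close to $1$ and $N$ large.

(a) The kernel \eqref{prod} is admissible for all $0\le p_k<2$ and $q_k>2$ if $L\in C^1$ has the following properties, locally uniformly in the last $d-l$ arguments. The functions $L$ and $\partial_kL$, $k>l$, are bounded, and for $k\le l$ we have $|\partial_kL|\le K\la x_k\ra^{-a_k}$ with some $a_k>p_k-1$.

(b) The kernels of \cite[Theorem 4.4]{PSV} are admissible. There $p_k<1$ and $L$ is bounded in the same sense, which controls $[f]_p$. Moreover $|\partial_kL|\le K(1+\|\mathbf x\|^{\gamma_k})$ with $p_j+\gamma_k<1$ for $j\le l$, $j\ne k$, which gives the other bounds.

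(c) For $d=l=2$, the kernels $|x_1-x_2|^\theta$ with $0<\theta<2$ are admissible. The case $\theta=1$ is Gini's mean difference.
\end{example}

We need the law of large numbers uniformly in time and in a parameter.

\begin{lemma}\label{lln}
Let $C\subset\R$ be compact. Let $G$ be continuous on $C\times\R^d$, with bounded support in $x_{l+1},\dots,x_d$ and $|G(y,\mathbf x)|\le Kw(\mathbf x)$. For each $k$, let $\tilde\pi^n_{k,t}$ be either $\pi^n_{k,t}$ or $\bar\pi^n_{k,t_n}$. Then $\tilde\pi^n_{k,t}(w_k)=\Ou(1)$ and
\[
\sup_{y\in C}\Big|\int G(y,\cdot)\,d\bigotimes_k\tilde\pi^n_{k,t}-\int G(y,\cdot)\,d\bigotimes_k\pi_{k,t_n}\Big|=\ou(1).
\]
\end{lemma}

\begin{proof}
Let $v_k=\la x\ra^2$ for $k\le l$ and $v_k=x^2$ for $k>l$. Since $\sum_{i\le nT}|\Delta_i^nX|^2$ is tight, $\tilde\pi^n_{k,t}(v_k)=\Ou(1)$. The first claim follows, because the atoms and the support of $\tilde\pi_{k,t}^n$, $k>l$, are bounded in probability.

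As $p<2<q$, the function $G/\prod_kv_k$ vanishes at infinity on $C\times\R^l\times(\R\setminus\{0\})^{d-l}$. By the Stone--Weierstrass theorem it is a uniform limit of finite sums of products of compactly supported continuous functions of one variable. It is thus enough to treat a single measure and a test function $f\in C_c(\R)$ or $g\in C_c(\R\setminus\{0\})$.

The statements $\mu_t^n(f)-\mu_{t_n}(f)=\ou(1)$ and $\nu_t^n(g)-\nu_{t_n}(g)=\ou(1)$ are contained in \cite[Theorems 2.2 and 2.4]{J2}. Finally, $|(\bar\mu_t^n-\mu_t)(f)|\le K\sum_{s\le T}(|\Delta X_s|^2\wedge n^{-1})\to0$, and $|g(y)|\le Ky^4$ gives $|(\bar\nu_t^n-\nu_t)(g)|\le K/n$.
\end{proof}

\subsection{Central limit theorem}

Let $e_j$ be the Hermite polynomials, orthonormal for the standard normal law, and put $c_j(f,a)=\E[f(aU)e_j(U)]$. Under (V) and (D) define
\begin{equation}\label{U}
\UU_t(f)=\sum_{j\ge1}\int_0^tc_j(f,\sigma_s)\,dW_s^j+\int_0^t\frac{b_s'\,c_1(f,\sigma_s)+\sqrt{3/2}\,\tilde\sigma_s\,c_3(f,\sigma_s)}{\sigma_s}\,ds.
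\end{equation}
In Section \ref{exist} we show that $\UU$ is a continuous process with values in each dual space $\Sob_{\gamma,N}^*$. It may therefore be evaluated at random functions. For even $f$ the coefficients $c_1$ and $c_3$ vanish, and $b'$ is not needed.

The discrete counterpart of $\UU$ is built from the increments with their large jumps removed:
\[
\xi_i=\sqrt n\Big(\Delta_i^nX-\sum_{r:\,S_r\in I_i,\,\Gamma_r>\ep}\Delta X_{S_r}\Big),\qquad\UU_t^n(f)=\sqrt n\Big(\frac1n\sum_{i\le nt}f(\xi_i)-\mu_{t_n}(f)\Big).
\]
The next two propositions are proved in the appendix.

\begin{proposition}\label{small}
For every choice of $\gamma$ and $N$ the following hold.
\begin{itemize}
\item[(i)] $\|\UU_t^n\|_*=\ou(\sqrt n)$.
\item[(ii)] Under \textup{(V)} and \textup{(J$_\rho$)}, $\|\UU_t^n\|_*$ is $\ou(\ep^{1-\rho})$ if $1<\rho<2$, and $\Ou(\log n)$ if $\rho=1$.
\item[(iii)] Under \textup{(V)}, \textup{(J$_1$)} and \textup{(D)}, $\|\UU_t^n\|_*=\Ou(1)$, and for $f_1,\dots,f_J\in C_c^\infty$,
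\[
\big((\UU^n(f_m))_{m\le J},(R(n,r))_{r\le J}\big)\stab\big((\UU(f_m))_{m\le J},(R_r)_{r\le J}\big).
\]
With \textup{(D$'$)} in place of \textup{(D)}, both statements hold on the subspace of even functions.
\end{itemize}
\end{proposition}

\begin{proposition}\label{large}
Let $1\le\rho<2$.
\begin{itemize}
\item[(i)] Under \textup{(J$_\rho$)}, $\sup_{[f]_p\le1}|(\mu_t^n-\bar\mu^n_{t_n})(f)-\ep\,\UU_t^n(f)|=\ou(\ep^{2-\rho})$.
\item[(ii)] Assume that $q=4-\rho$, or that \textup{(V)} and \textup{(J$_\rho$)} hold. If $\rho>1$, then
\[
\sup_{[g]'_q\le1}|(\nu_t^n-\bar\nu^n_{t_n})(g)|=\ou(\ep^{2-\rho}).
\]
If $\rho=1$, then
\[
\sup_{t\le T}\sup_{[g]'_q\le1}\Big|\sqrt n(\nu_t^n-\bar\nu^n_{t_n})(g)-\sum_{r:\,S_r\le t_n,\,\Gamma_r>\eta}R(n,r)\int_0^1g'\big(\Delta X_{S_r}+v\ep R(n,r)\big)dv\Big|
\]
tends to $0$ in probability when first $n\to\infty$ and then $\eta\to0$.
\end{itemize}
\end{proposition}

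For $1\le\rho<2$, we say that (C$_\rho$) holds if $H$ is admissible and we are in one of the following two cases.
\begin{itemize}
\item[(a)] $l=0$, and $H$ is admissible with $q=4-\rho$.
\item[(b)] (V) and (J$_\rho$) hold. If $\rho=1$, then in addition either (D) holds, or (D$'$) holds and $H$ is even in each of its first $l$ arguments.
\end{itemize}

\begin{theorem}\label{main}
\textup{(i)} Under \textup{(C$_1$)} we have the functional stable convergence
\[
\sqrt n\big(Y_t^n-\bar Y^n_{t_n}\big)\stab Z_t:=\sum_{k\le l}\UU_t(h_{k,t})+\sum_{k>l}\ \sum_{r:\,S_r\le t}h'_{k,t}(\Delta X_{S_r})R_r.
\]
\textup{(ii)} Under \textup{(C$_\rho$)} with $1<\rho<2$, we have $Y_t^n-\bar Y^n_{t_n}=\ou(n^{\rho/2-1})$.
\end{theorem}

\begin{remark}
If $H$ is even in its first $l$ arguments, then $Z_t$ is $\F$-conditionally centered with variance
\[
\int_0^t\operatorname{Var}_U\Big(\sum_{k\le l}h_{k,t}(\sigma_sU)\Big)ds+\frac12\sum_{s\le t}\Big(\sum_{k>l}h'_{k,t}(\Delta X_s)\Big)^2(\sigma_{s-}^2+\sigma_s^2).
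\]
It is conditionally Gaussian if $X$ and $\sigma$ have no common jumps. The lower bound on $|\sigma|$ in (V) cannot be dropped. For $X_t=t$, $d=l=1$ and $H=|x|^p$ with $0<p<1$, we have $\sqrt n(Y_1^n-\bar Y_1^n)=n^{(1-p)/2}$.
\end{remark}

\begin{proof}
Fix $T$, and let $\chi\in C_c^\infty$ equal $1$ on a large interval around $0$. Outside an event of small probability, multiplying $H$ by $\prod_{k>l}\chi(x_k)$ changes none of our processes on $[0,T]$. So we may assume that $H$ has bounded support in its last $d-l$ arguments and that (A1)--(A3) hold globally.

\emph{Step 1: reduction to one variable.} We have
\begin{equation}\label{tele}
Y_t^n-\bar Y^n_{t_n}=\sum_{k=1}^d(\pi^n_{k,t}-\bar\pi^n_{k,t_n})(h^n_{k,t}),\qquad h^n_{k,t}(x_k)=\int H\prod_{j<k}\pi^n_{j,t}(dx_j)\prod_{j>k}\bar\pi^n_{j,t_n}(dx_j).
\end{equation}
By (A2), (A3), Minkowski's inequality and Lemma \ref{lln},
\begin{equation}\label{norms}
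\|h^n_{k,t}\|_{\gamma,N}+[h^n_{k,t}]_p=\Ou(1)\quad(k\le l),\qquad[h^n_{k,t}]'_q=\Ou(1)\quad(k>l).
\end{equation}
The same bounds hold for $h_{k,t}$, which is c\`adl\`ag in $t$ for these norms. Part (ii) now follows from Proposition \ref{large} and Proposition \ref{small}(ii). From here on $\rho=1$.

\emph{Step 2: the terms with $k\le l$.} By Proposition \ref{large}(i), $\sqrt n$ times the $k$-th term of \eqref{tele} is $\UU_t^n(h^n_{k,t})+\ou(1)$. Lemma \ref{lln}, applied to the other $d-1$ variables, shows that $h^n_{k,t}-h_{k,t_n}$ is $\ou(1)$ uniformly on compact sets.

Fix $\gamma'<\gamma$ and $N'>N$. By (S2) and (S1), a bounded sequence in $\Sob_{\gamma,N}$ that tends to $0$ pointwise tends to $0$ in $\Sob_{\gamma',N'}$. With \eqref{norms} this gives $\|h^n_{k,t}-h_{k,t_n}\|_{\gamma',N'}=\ou(1)$.

Let $(f_m)$ be an orthonormal basis of $\Sob_{\gamma',N'}$ consisting of $C_c^\infty$ functions. If we rely on (D$'$), all the functions $h^n_{k,t}$ and $h_{k,t}$ are even, and we use a basis of the even subspace. The set $\{h_{k,t}:t\le T\}$ is a.s.\ relatively compact, so the expansions $\sum_m(h_{k,t},f_m)f_m$ converge uniformly in $t\le T$. Proposition \ref{small}(iii) for $(\gamma',N')$ now shows that
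\[
\sup_{t\le T}\Big|\UU_t^n(h^n_{k,t})-\sum_{m\le J}(h_{k,t_n},f_m)\,\UU_t^n(f_m)\Big|
\]
tends to $0$ in probability when first $n\to\infty$ and then $J\to\infty$.

\emph{Step 3: the terms with $k>l$.} Lemma \ref{lln} with $G=\partial_kH$ gives $\sup_y|(h^n_{k,t})'(y)-h'_{k,t_n}(y)|=\ou(1)$. By (A3) and dominated convergence, the family $(h'_{k,t})_{t\le T}$ is a.s.\ equicontinuous. Each sequence $R(n,r)$ is tight by Lemma \ref{stable}, and only finitely many $r$ have $S_r\le T$ and $\Gamma_r>\eta$. By Proposition \ref{large}(ii) and \eqref{norms}, we may therefore replace $\sqrt n$ times the $k$-th term by
\[
\sum_{r\le J:\,S_r\le t_n,\,\Gamma_r>\eta}h'_{k,t_n}(\Delta X_{S_r})R(n,r).
\]
The error tends to $0$ in probability, uniformly on $[0,T]$, when $n\to\infty$, then $J\to\infty$ and then $\eta\to0$.

\emph{Step 4: conclusion.} Fix $J$ and $\eta$. Collect the coefficients $(h_{k,t},f_m)$ and $h'_{k,t}(\Delta X_{S_r})\ind_{\{S_r\le t,\Gamma_r>\eta\}}$ in one vector-valued c\`adl\`ag process $C$. This process is $\F$-measurable, and $t\mapsto C_{t_n}$ converges pathwise to $C$ in the Skorokhod topology \cite[Proposition VI.6.37]{JS}.

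The factors $\UU^n(f_m)$ and $R(n,r)$ converge stably, by Proposition \ref{small}(iii) or, if $l=0$, by Lemma \ref{stable}. Their limits are continuous in $t$, so the convergence is joint with that of $C_{t_n}$. The approximations of Steps 2 and 3 thus converge stably to the corresponding truncation of $Z$. These truncations tend to $Z$ uniformly on $[0,T]$ as $J\to\infty$ and $\eta\to0$; see Section \ref{exist}. This proves (i).

We may append to $C$ any $\F$-measurable c\`adl\`ag process $B$. The same argument then gives
\begin{equation}\label{withB}
\sqrt n\big(Y_t^n-\bar Y^n_{t_n}\big)+B_{t_n}\stab Z_t+B_t.\qedhere
\end{equation}
\end{proof}

\subsection{Rates of convergence and optimality}

We return to the centering $Y$. Let $1\le\rho<2$. Suppose that, locally uniformly in the last $d-l$ arguments,
\begin{equation}\label{env}
|H(\mathbf x)|\le K\prod_{k\le l}\la x_k\ra^{p_k}\prod_{k>l}|x_k|^{4-\rho},\qquad0\le p_k\le\rho.
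\end{equation}
Suppose also that the following limits exist pointwise in the remaining variables:
\[
H_k^\pm=\lim_{x_k\to\pm\infty}|x_k|^{-\rho}H\quad(k\le l),\qquad H_k^\pm=\lim_{x_k\to0\pm}|x_k|^{\rho-4}H\quad(k>l).
\]
Put $h^\pm_{k,t}=\int H_k^\pm\,d\bigotimes_{j\ne k}\pi_{j,t}$ and
\[
B_t=\sum_{k\le l:\,p_k=\rho}\ \sum_{s\le t}\big((\Delta X_s)_+^\rho\,h^+_{k,t}+(\Delta X_s)_-^\rho\,h^-_{k,t}\big)+\frac{\E|U|^{4-\rho}}2\int_0^t|\sigma_s|^{4-\rho}ds\,\sum_{k>l}(h^+_{k,t}+h^-_{k,t}).
\]

\begin{theorem}\label{rate}
In this setting assume \textup{(C$_\rho$)}. If $p_k=\rho$ for some $k\le l$, assume also that $\sum_{s\le t}|\Delta X_s|^\rho<\infty$ a.s.\ for all $t$.
\begin{itemize}
\item[(i)] If $\rho=1$, then $\sqrt n(Y_t^n-Y_{t_n})\stab Z_t+B_t$ as processes.
\item[(ii)] If $\rho>1$, then $n^{1-\rho/2}(Y_t^n-Y_{t_n})=B_{t_n}+\ou(1)$.
\end{itemize}
At finitely many fixed times, the convergence also holds with $t$ in place of $t_n$.
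\end{theorem}

\begin{remark}
For the kernel \eqref{prod}, take $\rho=\max(1,p_k,4-q_k)$. The limits $H^\pm_k$ exist provided that $L$ has limits as $x_k\to\pm\infty$ whenever $p_k=\rho$. If all $p_k<1$ and all $q_k>3$, then $B=0$, and (i) contains \cite[Theorem 4.4]{PSV}. In all other cases, for $L\equiv1$ and nonvanishing $\sigma$, we have $B_t>0$ once $X$ has jumped. So the rate is exact, and $\sqrt n(Y_t^n-Y_t)$ is not tight if some $p_k>1$ or some $q_k<3$. For Gini's kernel, $\rho=1$ and $B_t=2t\sum_{s\le t}|\Delta X_s|$.
\end{remark}

\begin{proof}
Cut off $H$ as in the previous proof. Let $v_k$ be the $k$-th factor in \eqref{env}, and consider the positive measures $\Delta^n_{k,t}=\bar\pi^n_{k,t}-\pi_{k,t}$. The quantity $\ep^{\rho-2}\Delta^n_{k,T}(v_k)$ is at most $\mu_T(|x|^{4-\rho})$ if $k>l$. It is at most $K\sum_{s\le T}|\Delta X_s|^\rho$ if $k\le l$ and $p_k=\rho$. If $p_k<\rho$, its expectation is at most $K\ep^{\rho-p_k}\int_{\{\Gamma>\ep\}}\Gamma^{p_k}d\lambda$, which tends to $0$ by \eqref{tail}. Expanding the product measure gives
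\[
\ep^{\rho-2}(\bar Y_t^n-Y_t)=\sum_k\ep^{\rho-2}\Delta^n_{k,t}(h_{k,t})+\Ou(\ep^{2-\rho}),
\]
and the terms with $p_k<\rho$ are $\ou(1)$. The other terms equal
\[
\sum_{s\le t}\ind_{\{|\Delta X_s|>\ep\}}\,\ep^\rho h_{k,t}(\Delta X_s/\ep)\quad(k\le l),\qquad\int_{\{|x|\le\sqrt n\}}\ep^{\rho-4}h_{k,t}(\ep x)\,\mu_t(dx)\quad(k>l).
\]
By dominated convergence, $|x|^{-\rho}h_{k,t}(x)\to h^\pm_{k,t}$ as $x\to\pm\infty$ for $k\le l$, and $|x|^{\rho-4}h_{k,t}(x)\to h^\pm_{k,t}$ as $x\to0\pm$ for $k>l$. Both limits are uniform in $t\le T$. A second use of dominated convergence yields $\ep^{\rho-2}(\bar Y_t^n-Y_t)=B_t+\ou(1)$. Now apply \eqref{withB} or Theorem \ref{main}(ii).

For fixed $t$ we have $\E(\pi_{k,t}-\pi_{k,t_n})(v_k)\le K/n$, hence $Y_t-Y_{t_n}=O_\PP(1/n)$. Since $Z$ and $B$ have no fixed discontinuities, the last claim follows.
\end{proof}

The conditions on the jumps cannot be weakened, even in the simplest case.

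\begin{proposition}\label{sharp}
Let $X$ be a L\'evy process with $\sigma\ne0$ and L\'evy measure $\Lambda$, and let $d=l=1$.
\begin{itemize}
\item[(i)] Let $H=|x|^p$ with $0<p<1$, and let $1\le\rho<2$. Then $n^{1-\rho/2}(Y_1^n-Y_1)$ converges in law to $\mathcal N(0,\operatorname{Var}|\sigma U|^p)$ for $\rho=1$, or to $0$ for $\rho>1$, if and only if $\eta^\rho\Lambda(|x|>\eta)\to0$.
\item[(ii)] Suppose that $\eta\Lambda(|x|>\eta)\to0$. Then $\sqrt n(Y_1^n-Y_1)$ converges in law for all $H\in C_c^\infty$ if and only if $b^\eta$ converges as $\eta\to0$.
\end{itemize}
\end{proposition}

For instance, a L\'evy density equal to $1/(x^2\log(1/|x|))$ near $0$ satisfies (J$_1$) and (D), although the jumps have infinite variation.

\begin{proof}
Sufficiency follows from Theorem \ref{rate}. We prove necessity.

(i) Jumps larger than $1$ change $Y_1^n$ by $O_\PP(n^{p/2-1})=o_\PP(\ep)$, so we remove them. Then $\sqrt n\Delta_1^nX$ has the law of $\sigma U+\zeta_n$, where $\zeta_n$ is independent of $U$, bounded in $L^2$, and tends to $0$ in probability. As $2p<2$, Lindeberg's theorem shows that $\sqrt n(Y_1^n-\E Y_1^n)$ converges to the stated normal law. The assumed convergence therefore forces $\E Y_1^n-Y_1=o(n^{\rho/2-1})$.

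Let $\varphi_n$ be the characteristic function of $\zeta_n$. From $|x|^p=C_p\int_0^\infty(1-\cos ux)u^{-1-p}du$ we get, with constants $c>0$,
\[
\E Y_1^n-Y_1=C_p\int_0^\infty e^{-\sigma^2u^2/2}\,\frac{1-\operatorname{Re}\varphi_n(u)}{u^{1+p}}\,du\ge c\int_0^1(1-|\varphi_n(u)|)\,du.
\]
The exponent $-\log|\varphi_n(u)|=n^{-1}\int(1-\cos(u\sqrt nx))\Lambda(dx)$ is bounded for $u\le1$. Hence the right side is at least
\[
\frac cn\int\Big(1-\frac{\sin(\sqrt nx)}{\sqrt nx}\Big)\Lambda(dx)\ge\frac cn(1-\sin1)\,\Lambda(|x|>\ep).
\]
Thus $\ep^\rho\Lambda(|x|>\ep)\to0$, and monotonicity extends this to all $\eta\to0$.

(ii) Take $H=f$ supported in $[-1,1]$ with $c_1(f,\sigma)\ne0$. Then $\bar Y^n=Y$. Since (D$'$) holds, Proposition \ref{large}(i) and the proof of Proposition \ref{small}(iii), in particular \eqref{drift}, show that $\sqrt n(Y_1^n-Y_1)-b^\ep c_1(f,\sigma)/\sigma$ converges in law. Hence $b^\ep$ converges as $n\to\infty$. For $(n+1)^{-1/2}\le\eta\le\ep$ we have $|b^\eta-b^\ep|\le\ep\Lambda(|x|>(n+1)^{-1/2})\to0$, so $b^\eta$ converges.
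\end{proof}

\section{Appendix}

Write $\E_i=\E[\,\cdot\mid\F_{(i-1)/n}]$. For $\eta>0$, let $(\mathcal G_t^\eta)$ be the filtration $(\F_t)$ enlarged at time $0$ by the restriction of $\mathfrak p$ to $\R_+\times\{\Gamma>\eta\}$. In this filtration $W$ is still a Brownian motion, the rest of $\mathfrak p$ is still a Poisson measure, and stochastic integrals with respect to them are unchanged \cite[Proposition 2.1.10]{JP}.

\subsection{The limiting process}\label{exist}

By (S1), the evaluation functional $\ev_x:f\mapsto f(x)$ is a continuous function of $x$ with values in $\Sob^*_{\gamma,N}$, and $\|\ev_x\|_*\le K\la x\ra^N$. Bessel's inequality gives
\[
\sum_j\|c_j(\cdot,a)\|_*^2\le\E\|\ev_{aU}\|_*^2\le K\qquad(|a|\le A).
\]
So the series in \eqref{U} is a continuous square integrable martingale in $\Sob^*_{\gamma,N}$, and the last term of \eqref{U} is a Bochner integral.

Under (C$_1$) we have $\int\Gamma^{q-1}d\lambda<\infty$, so $\sum_{S_r\le T}|\Delta X_{S_r}|^{q-1}|R_r|$ has finite expectation. As $\sup_{t\le T}[h_{k,t}]'_q<\infty$ after the cut-off, the series in $Z$ converges absolutely and uniformly on $[0,T]$. Hence $Z$ is c\`adl\`ag, and its conditional law does not depend on the enumeration of the jumps.

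The following lemma is essentially known; compare \cite[Sections 4.3 and 4.4]{JP}. We include the argument in the form we need. Put $W_t^{n,j}=\ep\sum_{i\le nt}e_j(\sqrt n\Delta_i^nW)$.

\begin{lemma}\label{stable}
For every $J$, $\big((W^{n,j})_{j\le J},(R(n,r))_{r\le J}\big)\stab\big((W^j)_{j\le J},(R_r)_{r\le J}\big)$.
\end{lemma}

\begin{proof}
For $S_r\in I_i$, let $w^n_{r-}=\sqrt n(W_{S_r}-W_{(i-1)/n})$, $w^n_{r+}=\sqrt n(W_{i/n}-W_{S_r})$ and $\kappa_r^n=nS_r-i+1$. For small $\eta$ the time $S_r$ is $\mathcal G_0^\eta$-measurable. With probability tending to one, $I_i$ contains no other atom with $\Gamma>\eta$.

On that event $R(n,r)$ is the sum of three terms: a drift of order $\ep$, a jump martingale with second moment at most $\int_{\{\Gamma\le\eta\}}\Gamma^2d\lambda$, and $\sqrt n\int_{I_i}\sigma\,dW$. In the last term, freeze $\sigma$ at $(i-1)/n$ before $S_r$ and at $S_r$ afterwards. Since $\sigma$ is bounded and c\`adl\`ag, the error tends to $0$ in $L^2$. Letting $\eta\to0$, we obtain
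\[
R(n,r)=\sigma_{S_r-}w^n_{r-}+\sigma_{S_r}w^n_{r+}+o_\PP(1).
\]

The variables $W^n=(W^{n,j})_{j\le J}$ and $w^n=(w^n_{r\pm})_{r\le J}$ are functions of the independent pair $W$ and $S=(S_r)_{r\le J}$. It thus suffices to prove their stable convergence with respect to $\sigma(W,S)$. Delete from $W$ and $W^n$ the increments over the intervals containing the $S_r$. This changes them by $\ou(1)$ and makes them independent of $w^n$ given $S$. So for bounded Lipschitz $\Phi,\Psi$ and bounded $G$,
\[
\E[\Phi(W,W^n)\Psi(w^n)G(S)]=\E[\Phi(W,W^n)]\,\E[\bar\Psi(\kappa^n)G(S)]+o(1),
\]
where $\bar\Psi(x)=\E\Psi\big((\sqrt{x_r}\,\psi_{r-},\sqrt{1-x_r}\,\psi_{r+})_{r\le J}\big)$. By Donsker's theorem, the first factor converges to $\E\Phi(W,(W^j)_{j\le J})$. The vector $S$ has a density, so by the Riemann--Lebesgue lemma the second factor converges to $\E\bar\Psi(\kappa)\,\E G(S)$.
\end{proof}

\subsection{Uniform limit theory for the truncated increments}

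We prove Proposition \ref{small}. Write $\|f\|=\|f\|_{\gamma,N}$. The $\xi_i$ are the increments, multiplied by $\sqrt n$, of
\[
X^n_t=\int_0^t\beta^n_s\,ds+\int_0^t\sigma_s\,dW_s+(\delta\ind_{\{\Gamma\le\ep\}})*(\mathfrak p-\mathfrak q)_t,\qquad\beta^n_s=b_s-\int\delta(s,z)\ind_{\{\Gamma>\ep,\,|\delta|\le1\}}\lambda(dz).
\]
Note that
\begin{equation}\label{beta}
|\beta^n|\le\bar\beta_n:=A+\int_{\{\Gamma>\ep\}}\Gamma\,d\lambda=o(1/\ep),\qquad|\beta^n-b^\ep|\le\ep\lambda(\Gamma>\ep).
\end{equation}
Within the interval $I_i$ we write $s=(i-1+v)/n$ with $0\le v\le1$, and
\[
\varsigma=\sigma_{(i-1)/n},\qquad\xi_i(v)=\sqrt n(X^n_s-X^n_{(i-1)/n}),\qquad\alpha_i(v)=\sqrt n\,\varsigma\,(W_s-W_{(i-1)/n}).
\]
Thus $\xi_i=\xi_i(1)$, and we put $\alpha_i=\alpha_i(1)$. The jumps of $\xi_i(\cdot)$ are bounded by $1$, so the Burkholder--Davis--Gundy inequalities give, for every $\theta>0$,
\begin{equation}\label{mom}
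\E\big[\sup_v|\xi_i(v)|^\theta\,\big|\,\mathcal G^\ep_{(i-1)/n}\big]\le K_\theta.
\end{equation}
Moreover,
\begin{equation}\label{close}
\E\sup_v|\xi_i(v)-\alpha_i(v)|^2\le K\Big(\ep^2\bar\beta_n^2+n\int_{I_i}\E|\sigma_s-\varsigma|^2ds+\int_{\{\Gamma\le\ep\}}\Gamma^2d\lambda\Big).
\end{equation}
The average of the right side over $i\le nT$ tends to $0$. Under (V) we have $\E|\sigma_s-\varsigma|^2\le K/n$. Under (V) and (J$_1$), the right side of \eqref{close} is therefore at most $K\ep$ for each $i$.

Decompose $\UU^n=\mathbb M^n+\mathbb A^n+\mathbb B^n$, where
\begin{gather*}
\mathbb M_t^n(f)=\ep\sum_{i\le nt}\big(f(\xi_i)-\E_if(\xi_i)\big),\qquad\mathbb A_t^n(f)=\ep\sum_{i\le nt}\big(\E_if(\xi_i)-c_0(f,\sigma_{(i-1)/n})\big),\\
\mathbb B_t^n(f)=\sqrt n\int_0^{t_n}\big(c_0(f,\sigma_{s_n})-c_0(f,\sigma_s)\big)ds.
\end{gather*}
The process $\mathbb M^n$ is a martingale in the Hilbert space $\Sob^*_{\gamma,N}$. Doob's inequality and \eqref{mom} give
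\[
\E\sup_{t\le T}\|\mathbb M_t^n\|_*^2\le\frac Kn\sum_{i\le nT}\E\la\xi_i\ra^{2N}\le K.
\]

\medskip\noindent\emph{Proof of (i).} By (S1), \eqref{mom} and H\"older's inequality, $\E\|\ev_{\xi_i}-\ev_{\alpha_i}\|_*\le K(\E|\xi_i-\alpha_i|^2)^{\gamma/2}$. Since $\E_if(\alpha_i)=c_0(f,\varsigma)$, \eqref{close} gives $\|\mathbb A^n\|_*=\ou(\sqrt n)$. The same holds for $\mathbb B^n$, because $\|c_0(\cdot,a)-c_0(\cdot,a')\|_*\le K|a-a'|^\gamma$ for $|a|,|a'|\le A$ and $\sigma$ is c\`adl\`ag.

\medskip\noindent\emph{Proof of (ii).} The function $c_0(f,\cdot)$ is even. Its derivative $\sqrt2\,c_2(f,a)/a$ is bounded by $K\|f\|$ for $1/A\le|a|\le A$. Hence $\E\sup_{t\le T}\|\mathbb B_t^n\|_*\le K$.

To treat $\mathbb A^n$, fix $i$ and let $F(v,x)=\E_Uf(x+\varsigma\sqrt{1-v}\,U)$. Primes on $F$ denote derivatives in $x$. For $v<1$ we have $\partial_vF+\frac12\varsigma^2F''=0$, and for $j\ge1$
\begin{equation}\label{der}
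F^{(j)}(v,x)=\frac{\sqrt{j!}}{(\varsigma\sqrt{1-v})^j}\,\E_U\big[\big(f(x+\varsigma\sqrt{1-v}\,U)-f(x)\big)e_j(U)\big].
\end{equation}
So (S1) yields
\begin{equation}\label{heat}
|F^{(j)}(v,x)|\le K\|f\|\,(1-v)^{(\gamma-j)/2}\la x\ra^N,\qquad j=1,2.
\end{equation}
Both bounds are integrable in $v$. Apply It\^o's formula to $F(v,\xi_i(v))$ on $[0,v_0]$ and let $v_0\uparrow1$. By \eqref{mom} and \eqref{heat},
\begin{equation}\label{ito}
\E_if(\xi_i)-c_0(f,\varsigma)=\E_i\int_0^1\Big(\ep\beta^n_sF'(v,\xi_i(v))+\frac{\sigma_s^2-\varsigma^2}2F''(v,\xi_i(v))+Q(v)\Big)dv,
\end{equation}
where, with $x=\xi_i(v)$,
\[
Q(v)=\frac1n\int_{\{\Gamma\le\ep\}}\big(F(v,x+\sqrt n\delta)-F(v,x)-\sqrt n\delta F'(v,x)\big)d\lambda.
\]
Since $\sqrt n|\delta|\le1$ in this integral, $|Q(v)|\le K\|f\|(1-v)^{\gamma/2-1}\la x\ra^N\int_{\{\Gamma\le\ep\}}\Gamma^2d\lambda$.

Split $\mathbb A^n=\mathbb A^{n,1}+\mathbb A^{n,2}+\mathbb A^{n,3}$ according to the three terms in \eqref{ito}. We take suprema over a countable dense set of $f$ and use the Cauchy--Schwarz inequality for the second term. Then $\E\sup_{t\le T}\|\mathbb A_t^{n,j}\|_*$ is bounded, for $j=1,2,3$ respectively, by
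\begin{equation}\label{three}
K\bar\beta_n,\qquad K,\qquad K\ep^{-1}\int_{\{\Gamma\le\ep\}}\Gamma^2d\lambda=o(\ep^{1-\rho}).
\end{equation}
Finally, $\bar\beta_n$ is $o(\ep^{1-\rho})$ if $\rho>1$ and $O(\log n)$ if $\rho=1$. This proves (ii).

\medskip\noindent\emph{Proof of (iii).} Assume (V), (J$_1$) and (D$'$). By \eqref{three}, $\|\mathbb A^{n,3}\|_*=\ou(1)$.

\emph{The drift.} Let $\hat b_s=b^\ep_{s-1/n}$, which is $\F_{(i-1)/n}$-measurable for $s\in I_i$. We make two replacements in $\mathbb A^{n,1}$ and measure the errors by $\E\sup_{t\le T}\|\cdot\|_*$.

First replace $\beta^n_s$ by $\hat b_s$. By \eqref{heat} and the integrability of $(1-v)^{\gamma-1}$, the error is at most $K(\int_0^T\E|\beta^n_s-\hat b_s|^2ds)^{1/2}$. This tends to $0$ by \eqref{beta} and (D$'$). Next replace $\xi_i(v)$ by $\alpha_i(v)$. By \eqref{heat} with $j=2$ and \eqref{close}, the error is at most $K\ep^{1/2}\log n$.

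The process $F'(v,\alpha_i(v))$, $v<1$, is a martingale starting at $F'(0,0)=c_1(f,\varsigma)/\varsigma$. Hence
\begin{equation}\label{drift}
\Big\|\mathbb A_t^{n,1}-\int_0^{t_n}\hat b_s\,\frac{c_1(\cdot,\sigma_{s_n})}{\sigma_{s_n}}\,ds\Big\|_*=\ou(1).
\end{equation}
The integral vanishes on even functions. Under (D) it is bounded, and it converges uniformly in $t\le T$, in probability, to the term of \eqref{U} containing $b'$. With the earlier bounds, this proves both assertions on $\|\UU^n\|_*$.

From now on fix $f\in C_c^\infty$. All $x$-derivatives of $F$ are then bounded.

\emph{The volatility.} In $\mathbb A^{n,2}(f)$ replace $\xi_i(v)$ by $\alpha_i(v)$, at a cost of $K\ep^{1/2}$ in $L^1$. Then replace $(\sigma_s^2-\varsigma^2)/2$ by
\[
\varsigma\Big(\int_{(i-1)/n}^s\tilde\sigma\,dW+M_s-M_{(i-1)/n}\Big),
\]
at a cost of $K\ep$. We have $dF''(v,\alpha_i(v))=\sqrt n\,\varsigma F'''(v,\alpha_i(v))\,dW_s$ and $\la M,W\ra=0$. The It\^o isometry and Fubini's theorem therefore give
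\[
\mathbb A_t^{n,2}(f)=\frac1n\sum_{i\le nt}\varsigma^2\,\E_i\int_0^1(1-v)\,\tilde\sigma_sF'''(v,\alpha_i(v))\,dv+\ou(1).
\]
By continuity of translations in $L^2$, we may replace $\tilde\sigma_s$ by the $\F_{(i-1)/n}$-measurable variable $\tilde\sigma_{s-1/n}$, taken to be $0$ for $s<1/n$. By \eqref{der}, $\E_iF'''(v,\alpha_i(v))=F'''(0,0)=\sqrt6\,c_3(f,\varsigma)/\varsigma^3$. As a function of $s$, the factor $1-v$ converges weakly to $1/2$. It follows that
\[
\mathbb A_t^{n,2}(f)=\sqrt{3/2}\int_0^t\tilde\sigma_s\,\frac{c_3(f,\sigma_s)}{\sigma_s}\,ds+\ou(1).
\]

\emph{The Riemann sum.} Let $\zeta_i$ be the contribution of $I_i$ to $\mathbb B^n(f)$. A second order Taylor expansion of $c_0(f,\cdot)$ at $\varsigma$ and (V) give $\E|\E_i\zeta_i|\le Kn^{-3/2}$ and $\E\zeta_i^2\le Kn^{-2}$. Hence $\mathbb B^n(f)=\ou(1)$.

\emph{The martingale.} By Doob's inequality and \eqref{close}, we may replace $\xi_i$ by $\alpha_i$ in $\mathbb M^n(f)$. The result is
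\[
\sum_{j\ge1}\sum_{i\le nt}c_j(f,\sigma_{(i-1)/n})\,\Delta_i^nW^{n,j}.
\]
We have $\sum_jj\,c_j(f,a)^2=a^2\E f'(aU)^2\le K$. So the terms with $j>J$ contribute at most $KJ^{-1/2}$ in $L^2$, uniformly in $n$ and in the supremum over $t\le T$.

In the remaining terms replace $\sigma$ by the step process $\sigma_{\lfloor ks\rfloor/k}$. By Doob's inequality, the error vanishes when first $n\to\infty$ and then $k\to\infty$. What is left is a finite linear combination of increments of the $W^{n,j}$ with $\F$-measurable coefficients. Lemma \ref{stable} gives its stable convergence, jointly for finitely many $f$ and jointly with the $R(n,r)$. Letting $k,J\to\infty$, we obtain the series in \eqref{U}. This completes the proof. \qed

\subsection{The contribution of the large jumps}

We prove Proposition \ref{large}. Call an index $r$ \emph{large} if $\Gamma_r>\ep$. For large $r$ put $y_r=\sqrt n\Delta X_{S_r}$ and $z_r=\sqrt n\Gamma_r$, so that $z_r\ge1\vee|y_r|$.

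In each interval $I_i$, add the $y_r$ to $\xi_i$ one at a time, in increasing order of $\Gamma_r$, with ties broken by time. Let $a_r$ be the value of the sum just before $y_r$ is added. With $Df(a,y)=f(a+y)-f(a)-f(y)$, we have for every function $f$
\begin{equation}\label{add}
f(\sqrt n\Delta_i^nX)=f(\xi_i)+\sum_{r\text{ large},\ S_r\in I_i}\big(f(y_r)+Df(a_r,y_r)\big).
\end{equation}

Both parts rest on the following estimate. For $\theta\ge0$ and $\ep<\eta\le A$,
\begin{equation}\label{mecke}
\E\sum_{r:\,S_r\le T,\ \ep<\Gamma_r\le\eta}\la a_r\ra^2z_r^\theta\le K\ep^{-\theta}\int_{\{\ep<\Gamma\le\eta\}}\Gamma^\theta d\lambda.
\end{equation}
To see this, let $\Sigma_r$ be the sum of the $z_{r'}$ over the other large indices in the interval of $S_r$. Then $|a_r|\le|\xi_i|+\Sigma_r$. The times $S_r$ and the values $z_r$ of the large indices are $\mathcal G_0^\ep$-measurable, so \eqref{mom} gives $\E[\la a_r\ra^2\mid\mathcal G_0^\ep]\le K(1+\Sigma_r^2)$.

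By Mecke's formula \cite[Theorem 4.1]{LP}, the left side of \eqref{mecke} is thus at most the right side times $1+\E\Sigma^2$. Here $\Sigma$ is the sum of all $z_r$ with $r$ large and $S_r\in I_1$. This is a compound Poisson variable, and
\[
\E\Sigma^2=\int_{\{\Gamma>\ep\}}\Gamma^2d\lambda+\Big(\ep\int_{\{\Gamma>\ep\}}\Gamma\,d\lambda\Big)^2\le K.
\]
This proves \eqref{mecke}.

\medskip\noindent\emph{Proof of (i).} Every jump with $|\Delta X_s|>\ep$ has a large index. Hence \eqref{add} gives
\[
(\mu_t^n-\bar\mu^n_{t_n})(f)-\ep\,\UU_t^n(f)=\frac1n\sum_{r\text{ large},\ S_r\le t_n}\big(Df(a_r,y_r)+f(y_r)\ind_{\{|y_r|\le1\}}\big).
\]
Let $[f]_p\le1$. Summing over steps of length at most one, we get $|f(y+a)-f(y)|\le K\la a\ra^p\la y\ra^{p-1}$ and $|f(a)|\le K\la a\ra^p$. So each summand is at most $K\la a_r\ra^2z_r^{p-1}$ in modulus. By \eqref{mecke}, the expected supremum over $f$ and $t\le T$ is at most $K\ep^{3-p}\int_{\{\Gamma>\ep\}}\Gamma^{p-1}d\lambda$. This is $o(\ep^{2-\rho})$ by \eqref{tail}, since $p-1<1\le\rho$.

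\medskip\noindent\emph{Proof of (ii).} Let $[g]'_q\le1$ and $g_n(x)=g(\ep x)$. By \eqref{add},
\begin{equation}\label{four}
\begin{split}
(\nu_t^n-\bar\nu^n_{t_n})(g)={}&\sum_{r\text{ large},\ S_r\le t_n}Dg_n(a_r,y_r)+\ep^{-1}\UU_t^n(g_n)\\
&-\sum_{r:\,S_r\le t_n,\ \Gamma_r\le\ep}g(\Delta X_{S_r})+n\int_{\{|x|>\sqrt n\}}g_n(x)\,\mu_{t_n}(dx).
\end{split}
\end{equation}
We claim that the last three terms are $\ou(\ep^{2-\rho})$, uniformly in $g$, under either hypothesis.
\begin{itemize}
\item By (S3), $\|g_n\|_{1/4,4}\le K\ep^q$. So the second term is at most $K\ep^{q-1}\|\UU_t^n\|_*$. We use Proposition \ref{small}(i) if $q=4-\rho$, and Proposition \ref{small}(ii) with $q>2$ otherwise.
\item The supremum of the third term has expectation at most $K\ep^{q-2}\int_{\{\Gamma\le\ep\}}\Gamma^2d\lambda$, and \eqref{tail} applies.
\item The fourth term is $O(1/n)$, because $|g(y)|\le y^4$ for $|y|>1$.
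\end{itemize}

For the first term, distinguish the cases $|a|\le|y|$ and $|a|>|y|$ to obtain
\[
|Dg_n(a,y)|\le K\ep^q\big(|a||y|^{q-1}+|a|^{q-1}|y|\big).
\]
As $1<q-1\le2$ and $z_r\ge1$, this gives $|Dg_n(a_r,y_r)|\le K\ep^q\la a_r\ra^2z_r^{q-1}$. By \eqref{mecke}, the indices with $\Gamma_r\le\eta$ contribute a term whose supremum over $g$ and $t\le T$ has expectation at most
\begin{equation}\label{cross}
K\ep\int_{\{\ep<\Gamma\le\eta\}}\Gamma^{q-1}d\lambda.
\end{equation}

Let $\rho>1$ and take $\eta=A$. If $q=4-\rho$, then \eqref{cross} is $o(\ep^{q-2})=o(\ep^{2-\rho})$, by \eqref{tail} with (J$_2$). Under (J$_\rho$) it is at most $K\ep\int_{\{\Gamma>\ep\}}\Gamma d\lambda=o(\ep^{2-\rho})$. This proves the claim for $\rho>1$.

Let $\rho=1$. Under either hypothesis $\int\Gamma^{q-1}d\lambda<\infty$, so $\sqrt n$ times \eqref{cross} tends to $0$ as $\eta\to0$, uniformly in $n$. It remains to consider the finitely many indices with $\Gamma_r>\eta$ and $S_r\le T$. With probability tending to one they lie in distinct intervals. Each is then the last one added in its interval, so $a_r=R(n,r)$ and
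\[
\sqrt n\,Dg_n(a_r,y_r)=R(n,r)\int_0^1g'\big(\Delta X_{S_r}+v\ep R(n,r)\big)dv-\sqrt n\,g(\ep R(n,r)).
\]
The last term is at most $\ep^{q-1}|R(n,r)|^q$ in modulus, which tends to $0$ in probability by Lemma \ref{stable}. \qed

\end{document}
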